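\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\rainbow}{rainbow-}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{A Polynomial Gap Between Rainbow and Ordinary Tur\'an Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family of graphs $\F$, the \emph{rainbow Tur\'an number} $\ex^*(n,\F)$ is the largest number of edges in a properly edge-colored $n$-vertex graph with no rainbow member of $\F$. For cycles, the best known colored constructions are often much denser than the best known uncolored ones, but it was not known whether colors can raise the exponent when every forbidden graph contains a cycle. We show that they can: there is a pair $\F$ of connected bipartite graphs, both containing cycles, with $\ex(n,\F)=O(n^{1.281})$ and $\ex^*(n,\F)=\Omega(n^{1.285})$. We deduce the same gap for the number of triangles, and for the second-order term in the Tur\'an number of a single non-bipartite graph.
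\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,\F)$ of a family of graphs $\F$ is the largest number of edges in an $n$-vertex graph containing no member of $\F$. Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV} introduced the \emph{rainbow Tur\'an number} $\ex^*(n,\F)$, in which the host graph is properly edge-colored and only rainbow copies are forbidden. Counting triangles instead of edges gives the functions $\ex(n,C_3,\F)$ and $\ex(n,C_3,\rainbow\F)$, see~\cite{AS,GMMP}. Each rainbow function is at least its uncolored counterpart, and a basic problem is to decide how much larger it can be.

It was shown in~\cite{KMSV} that $\ex^*(n,H)=(1+o(1))\ex(n,H)$ for non-bipartite $H$, that
\begin{equation}\label{eq:KMSV}
\ex^*(n,K_{s,t})=O(n^{2-1/s}),
\end{equation}
and that $\ex^*(n,C_6)$ exceeds $\ex(n,C_6)$ by a constant factor. Several other classical upper bounds have since been proved in the rainbow setting with the same exponent, see for example~\cite{CGS,J2,LY}. For cycles, the rainbow problems are in fact better understood than the uncolored ones.

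\begin{theorem}[\cite{KMSV,J2} and \cite{J1,BDHL}]\label{thm:known}
For every $k\ge2$ we have $\ex^*(n,C_{2k})=\Theta(n^{1+1/k})$. If $k$ is even, then also $\ex(n,C_3,\rainbow C_{2k+1})=\Theta(n^{1+1/k})$.
\end{theorem}

The two upper bounds are due to O.~Janzer~\cite{J2} and to Balogh, Delcourt, Heath and Li~\cite{BDHL}. The lower bounds come from~\cite{KMSV} and from B.~Janzer~\cite{J1}, and uncolored constructions of the same density are known only for $k\in\{2,3,5\}$. This raises the question of whether the advantage given by colors is real. Could it be that
\begin{equation}\label{eq:transfer}
\ex^*(n,\F)\le n^{o(1)}\ex(n,\F)
\end{equation}
for every finite family $\F$ containing no forest? Forests have to be excluded, as a monochromatic perfect matching shows for $\F=\{K_{1,2},2K_2\}$. Since the construction in~\cite{KMSV} has no rainbow cycle of length at most $2k$, inequality~\eqref{eq:transfer} would give the exponent in Erd\H os's girth conjecture for every $k$. To our knowledge, no such family was known for which $\ex^*(n,\F)/\ex(n,\F)$ is even unbounded.

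In this paper, we show that~\eqref{eq:transfer} fails for a family of two graphs. Let $K'_{s,t}$ be obtained from $K_{s,t}$ by subdividing every edge once. The first graph is $K'_{3,t}$, and the second is defined as follows.

A \emph{link} consists of two vertices joined by an ordered list of four internally disjoint paths of length four. If the middle vertices of these paths are $a_1,a_2,a_3,a_4$, then the link goes \emph{from} the pair $(a_1,a_2)$ \emph{to} the pair $(a_3,a_4)$. A \emph{chain} of length $L$ from $z_0$ to $z_L$ is a sequence of $L$ links, the $i$th going from a pair $z_{i-1}$ to a pair $z_i$, with no further coincidences among their vertices. Let $J_L$ be the union of five chains of length $L$ which start from the same pair and are otherwise disjoint. The first vertices of the five final pairs are its \emph{tips}. Finally, $H_L$ consists of two disjoint copies of $J_L$ and five \emph{cross edges} matching the tips of one copy to the tips of the other. This graph is connected and bipartite.

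\begin{theorem}\label{thm:main}
Let $t\ge3$, $L\ge200$ and $\F=\{K'_{3,t},H_L\}$. Then
\[
\ex(n,\F)=O\left(n^{\frac{32}{25}+\frac1L}\right)
\qquad\text{and}\qquad
\ex^*(n,\F)=\Omega\left(n^{\frac{9t-1}{7t+1}}\right).
\]
In particular, for $t=L=1000$ we have $\ex(n,\F)=O(n^{1.281})$ and $\ex^*(n,\F)=\Omega(n^{1.285})$.
\end{theorem}

The gap carries over to triangles.

\begin{corollary}\label{cor:triangles}
For $\F=\{C_6,K'_{3,1000},H_{1000}\}$ we have
\[
\ex(n,C_3,\F)=O(n^{1.281})\qquad\text{and}\qquad \ex(n,C_3,\rainbow\F)=\Omega(n^{1.285}).
\]
\end{corollary}

It can also be seen with one forbidden graph, in the second-order term. Let $t_r(n)$ be the number of edges in the $r$-partite Tur\'an graph.

\begin{corollary}\label{cor:single}
There is a $4$-chromatic graph $H$ such that $\ex(n,H)-t_3(n)$ is superlinear and
\[
\ex(n,H)-t_3(n)=O(n^{1.281}),\qquad\text{while}\qquad \ex^*(n,H)-t_3(n)=\Omega(n^{1.285}).
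\]
\end{corollary}

We do not decide whether~\eqref{eq:transfer} can fail for a single bipartite graph.

The closest earlier work is the counterexample of OpenAI~\cite{OAI} to the Erd\H os--Simonovits compactness conjecture. From it we take the idea of exploiting the rigidity of subdivided complete bipartite graphs in the symplectic generalized quadrangle. Here this rigidity makes the quadrangle $H_L$-free. A random lift destroys the copies of $K'_{3,t}$, and the copies of $H_L$ that it creates all have two edges lying over the same edge of the quadrangle. We give such edges the same color. For the upper bound, we partition almost all of a $K'_{3,t}$-free graph into large sets in which any five vertices are the tips of a copy of $J_L$. This step uses heavy and admissible spiders in the manner of~\cite{CJL,J3}, and a weighted form of O.~Janzer's Cauchy--Schwarz argument from~\cite{J2}.

We prove the lower bound of Theorem~\ref{thm:main} in Section~\ref{sec:lower}, the upper bound in Section~\ref{sec:upper}, and the corollaries in Section~\ref{sec:cor}. Throughout the paper, implied constants may depend on $t$ and $L$, and an ordered pair of vertices is treated as a set when convenient.

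\section{No rainbow $K'_{3,t}$ or $H_L$}\label{sec:lower}

Let $q$ be a power of $2$, and fix a nondegenerate alternating form on $\mathbb F_q^4$. Let $\Gamma$ be the incidence graph between the points and the totally isotropic lines of $\mathrm{PG}(3,q)$. We use the following standard facts, see~\cite[Sections 3.1 and 3.2]{PT}. The graph $\Gamma$ is $(q+1)$-regular, has $2(q+1)(q^2+1)$ vertices and has girth $8$. Two distinct points are at distance $2$ if they are orthogonal, and at distance $4$ otherwise. Since $q$ is even, $\Gamma$ has an automorphism exchanging points and lines.

For two vertices at distance $4$ in $\Gamma$, call the set of vertices at distance $2$ from both of them a \emph{block}.

\begin{lemma}\label{lem:blocks}
Every block has $q+1$ vertices, two distinct vertices lie in at most one block, and there are at most two edges between any two blocks.
\end{lemma}

\begin{proof}
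A block of points is the orthogonal complement of the line through two non-orthogonal points. So it is a line of $\mathrm{PG}(3,q)$ which is not totally isotropic. This gives the first two statements for points. It also shows that the vertices of such a block are pairwise at distance $4$, and that there are $q+1$ vertices at distance $2$ from all of them. By the automorphism, all of this holds for blocks of lines too.

Suppose that three edges join a block $B$ of points to a block $B'$ of lines. No member of $B'$ equals the line $B$, so $B$ meets three distinct lines of $B'$. These are pairwise skew, and three pairwise skew lines of $\mathrm{PG}(3,q)$ have exactly $q+1$ common transversals. We have just seen that $q+1$ totally isotropic lines meet every member of $B'$. Hence $B$ is totally isotropic, a contradiction.
\end{proof}

Call a graph homomorphism \emph{faithful} if it is injective on every $8$-cycle. Any two vertices of $K'_{3,t}$ lie on a common $8$-cycle, and the same is true of a link. Faithful homomorphisms of these two graphs are therefore injective. The next lemma proves the lower bound in Theorem~\ref{thm:main}.

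\begin{lemma}\label{lem:lift}
There is a properly edge-colored bipartite graph $G$ with $n$ vertices, $\Omega(n^{(9t-1)/(7t+1)})$ edges and girth at least $8$ such that
\begin{enumerate}[label=(\roman*)]
\item $G$ contains no $K'_{3,t}$;
\item under every faithful homomorphism $H_L\to G$, the five cross edges receive at most two colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\lceil 2(q+1)^{(t+7)/(2t-2)}\rceil$. Assign to the edges $e$ of $\Gamma$ independent uniform elements $\phi(e)\in\mathbb Z_m$. The graph $G$ has vertex set $V(\Gamma)\times\mathbb Z_m$. For each edge $e=xy$ of $\Gamma$, where $x$ is the point, and each $i\in\mathbb Z_m$, we join $(x,i)$ to $(y,i+\phi(e))$ by an edge of color $e$. This coloring is proper. The projection $G\to\Gamma$ is injective on every neighborhood, so it maps cycles to closed walks which never backtrack. Thus $G$ has girth at least $8$ and the projection is faithful.

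For (ii), compose a faithful homomorphism $H_L\to G$ with the projection. Every link is then embedded in $\Gamma$. Its two vertices of degree four are opposite on an $8$-cycle, so they are at distance $4$, and its four middle vertices lie in one block. Links which share a pair give the same block, by Lemma~\ref{lem:blocks}. Hence the tips of each copy of $J_L$ lie in one block, and the cross edges are mapped to at most two edges of $\Gamma$.

For (i), note that a copy of $K'_{3,t}$ in $G$ projects to a copy in $\Gamma$. To count the latter, choose two branch vertices from the class of size three. The $t$ branch vertices of the other class lie in the block they determine, and the last branch vertex lies in the block determined by two of those. The subdividing vertices are then forced. So there are at most
\[
|V(\Gamma)|^2(q+1)^{t+1}\le4(q+1)^{t+7}
\]
copies in $\Gamma$. Each has $4t+3$ vertices and $6t$ edges. Once $\phi$ is known on a spanning tree, the copy lifts to $G$ only if $\phi$ takes prescribed values on the other $2t-2$ edges. The expected number of copies which lift is therefore at most $4(q+1)^{t+7}m^{-(2t-2)}<1$, and we can fix $\phi$ so that (i) holds.

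The graph $G$ is $(q+1)$-regular and has $\Theta(q^{(7t+1)/(2t-2)})$ vertices. Given a large $n$, we take the largest power $q$ of $2$ for which $G$ has at most $n$ vertices, and add isolated vertices.
\end{proof}

\section{No $K'_{3,t}$ or $H_L$}\label{sec:upper}

Put $\alpha=7/25+1/L$. We use the regularization lemma of Erd\H os and Simonovits in the form given in~\cite[Lemma 2.3]{CL}: there is a constant $\kappa=\kappa(\alpha)$ such that, for large $n_0$, every graph with $n_0$ vertices and at least $10n_0^{1+\alpha}$ edges has a bipartite subgraph with $n\ge n_0^{\alpha(1-\alpha)/(2+2\alpha)}$ vertices and at least $n^{1+\alpha}$ edges, whose maximum degree is at most $\kappa$ times its minimum degree.

It is therefore enough to work in the following setting, which we fix for this section. The graph $G$ is bipartite and $K'_{3,t}$-free, with $n$ vertices, average degree $d\ge n^\alpha$ and maximum degree at most $\kappa d$. We will find $H_L$ in $G$ when $n$ is large.

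A \emph{spider} is a tree made of three paths, its \emph{legs}, with a common end called the \emph{center}. The other three ends are its \emph{feet}. Let $D=4t+4$. Two distinct vertices form a \emph{heavy pair} if they have at least $D$ common neighbors. A triple $(x,a,b)$ is \emph{heavy} if there are $D$ spiders with legs of lengths $1,2,2$ ending at $x,a,b$, respectively, which are disjoint apart from their feet. A spider with legs $wx_1a_1$, $wx_2a_2$, $wx_3a_3$ is \emph{admissible} if none of $\{w,a_i\}$, $\{x_i,x_j\}$ and $(x_i,a_j,a_k)$ is heavy, where $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma}\label{lem:spiders}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item The graph of heavy pairs contains no $K_{3,t}$.
\item If $w,a,b$ are distinct, then $(x,a,b)$ is heavy for fewer than $t$ neighbors $x$ of $w$.
\item There are $O(1)$ admissible spiders with any given feet.
\end{enumerate}
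\end{lemma}

\begin{proof}
A copy of $K_{3,t}$ made of heavy pairs could be subdivided greedily, which gives (i).

Suppose that (ii) fails for the neighbors $x_1,\dots,x_t$. Since $D>|V(K'_{3,t})|$, we can greedily choose for each $i$ a spider with feet $x_i,a,b$, so that the vertices other than the feet are all distinct and avoid $w,x_1,\dots,x_t$. Together with the edges $wx_i$, these spiders form a copy of $K'_{3,t}$.

For (iii), suppose that there are sufficiently many admissible spiders with feet $a_1,a_2,a_3$. By the sunflower lemma and the pigeonhole principle, we can choose $D$ of them which agree in some proper subset of the four positions $w,x_1,x_2,x_3$ and use pairwise disjoint sets of vertices in the other positions. If they agree in $w$, then some $x_i$ varies and $\{w,a_i\}$ is heavy. So they do not agree in $w$. If they agree in two positions $x_i,x_j$, then $\{x_i,x_j\}$ is heavy. If they agree only in $x_i$, then $(x_i,a_j,a_k)$ is heavy. If they agree nowhere, then $G$ contains $K'_{3,t}$. Each case is a contradiction.
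\end{proof}

We next construct a weighted collection of links which is not concentrated on any vertex. The \emph{reverse} $\bar\lambda$ of a link $\lambda$ is obtained by exchanging its first two paths with its last two.

\begin{lemma}\label{lem:links}
Let $X$ be a vertex class of $G$, and let $G_0\subseteq G$ have at least $|E(G)|/4$ edges. There are a probability distribution $\pi$ on $X^2$, a set $\mathcal L$ of links in $G_0$ between pairs in the support of $\pi$, and positive weights $\omega(\lambda)$ for $\lambda\in\mathcal L$, with the following properties. Here $Q(\lambda)=\omega(\lambda)/\pi(z)$ for a link $\lambda$ starting from $z$.
\begin{enumerate}[label=(\roman*)]
\item The set $\mathcal L$ is closed under reversal, $\omega(\bar\lambda)=\omega(\lambda)$, and $\sum_{\lambda}\omega(\lambda)\ge1/2$.
\item The links from any pair $z$ have total $Q$-weight at most $1$.
\item The links from $z$ containing a given vertex outside $z$ have total $Q$-weight $O(n^{-3/200})$.
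\item The links from $z$ whose final pair contains a given vertex have total $Q$-weight $O(n^{-9/25-12/L})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G_0$. Its largest eigenvalue is at least $d/4$, so $\tr A^8\ge(d/4)^8$. By H\"older's inequality,
\[
\tr A^6\le n^{1/4}(\tr A^8)^{3/4}\le 16n^{1/4}d^{-2}\tr A^8 .
\]
Let $x_0x_1\dots x_7$ be chosen uniformly from the $N=\frac12\tr A^8$ closed walks of length $8$ in $G_0$ with $x_0\in X$, with indices taken modulo $8$. By the Cauchy--Schwarz inequality,
\[
\sum_v A^4(v,v)^2\le\sum_v A^2(v,v)A^6(v,v)\le\kappa d\tr A^6 .
\]
The two sums count the closed $8$-walks with a prescribed coincidence at distance four and at distance two, respectively. Since $G_0$ is bipartite, it follows that for all $i\ne j$,
\begin{equation}\label{eq:theta}
\Prb(x_i=x_j)\le\theta,\qquad\text{where }\theta=32\kappa n^{1/4}/d=O(n^{-3/100}).
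\end{equation}
Given $x_i$ and $x_{i+4}$, the two halves of the closed walk are independent uniform walks of length four from $x_i$ to $x_{i+4}$. Hence, for $j\in\{\pm1,\pm2,\pm3\}$,
\begin{equation}\label{eq:collision}
\E\sum_v\Prb(x_{i+j}=v\mid x_i,x_{i+4})^2=\Prb(x_{i+j}=x_{i-j})\le\theta .
\end{equation}

We also claim that
\begin{equation}\label{eq:heavy}
\Prb(\{x_{i-1},x_{i+1}\}\text{ is heavy})=o(1).
\end{equation}
Condition on $x_i$ and $x_{i+4}$. Then $x_{i-1}$ and $x_{i+1}$ are independent with a common distribution $\nu$. Let $p$ be the conditional probability that they form a heavy pair, and take $3+t$ independent samples from $\nu$. By two applications of Jensen's inequality, each of the first three forms a heavy pair with each of the last $t$ with probability at least $p^{3t}$. In that event two samples coincide, by Lemma~\ref{lem:spiders}(i). Thus $p^{3t}\le(t+3)^2\sum_v\nu(v)^2$. Taking expectations and using~\eqref{eq:collision} gives $(\E p)^{3t}\le(t+3)^2\theta$, which proves~\eqref{eq:heavy}.

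Now let $w=x_0$ and $w'=x_4$, and let $R_1,R_2$ be the two halves of the closed walk from $w$ to $w'$. Choose two more walks $R_3,R_4$ of length four from $w$ to $w'$, uniformly and independently. Any two of the four walks have the same joint distribution as $R_1,R_2$. Let $a_i$ be the middle vertex of $R_i$, and let $\pi$ be the distribution of $(a_1,a_2)$. Let $\mathcal L$ be the set of outcomes $\lambda=(R_1,R_2,R_3,R_4)$ satisfying the conditions below, and let $\omega(\lambda)$ be the probability of $\lambda$.
\begin{enumerate}[label=(\alph*)]
\item The four walks form a link, and every spider in it with center $w$ or $w'$ and three legs of length two is admissible.
\item We have $A^4(w,w')\ge\sqrt N/(10n)$, and both $\pi(a_1,a_2)$ and $\pi(a_3,a_4)$ are at least $1/(100n^2)$.
\item Each of the twelve positions other than $a_1,a_2$ takes a value whose conditional probability given $(a_1,a_2)$ is at most $\sqrt\theta$. The same holds with $(a_3,a_4)$ in place of $(a_1,a_2)$.
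\end{enumerate}

By~\eqref{eq:theta} and~\eqref{eq:heavy}, the probability that (a) fails because of a repeated vertex or a heavy pair is $o(1)$. For heavy triples, it suffices by symmetry to consider $(x_1,a_2,a_3)$. Condition on $R_2,R_3$, with $w,a_2,a_3$ distinct. By Lemma~\ref{lem:spiders}(ii), fewer than $t$ values of $x_1$ make this triple heavy. So the probability in question is at most $t\,\E\max_v\Prb(x_1=v\mid w,w')$, which is at most $t\sqrt\theta$ by~\eqref{eq:collision}.

A given pair $(w,w')$ occurs with probability $A^4(w,w')^2/N$, and there are at most $n^2$ pairs. So each of the three inequalities in (b) fails with probability at most $1/100$.

For (c), let $y$ be the vertex in one of the twelve positions. We claim that
\[
\E\sum_v\Prb(y=v\mid a_1,a_2)^2\le\theta.
\]
For a position on $R_1$ or $R_2$, this is~\eqref{eq:collision} with $i=2$. For the other positions, Jensen's inequality shows that the left side does not decrease if we condition on all of $R_1,R_2$. For $y$, this is the same as conditioning on $w,w'$, so~\eqref{eq:collision} applies with $i=0$. The left side is the expectation of the conditional probability in (c). By Markov's inequality and symmetry, (c) fails with probability at most $24\sqrt\theta$.

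Altogether, $\mathcal L$ has probability at least $0.97-o(1)$. The distribution and the conditions are invariant under reversal, so (i) holds. Property (ii) holds because $Q$ is a conditional probability, and (c) gives (iii) with the bound $12\sqrt\theta$.

For (iv), fix $a_1,a_2,a_3$. In a member of $\mathcal L$, the triple $(R_1,R_2,R_3)$ is the union of two admissible spiders with these feet, so it has $O(1)$ possible values by Lemma~\ref{lem:spiders}(iii). Each value has probability $1/(NA^4(w,w'))\le10nN^{-3/2}$. Dividing by $\pi(a_1,a_2)\ge1/(100n^2)$, we see that these links have total $Q$-weight
\[
O(n^3N^{-3/2})=O(n^3d^{-12})=O(n^{-9/25-12/L}).
\]
The same argument applies to $a_4$.
\end{proof}

Let $h=|V(H_L)|+1$ and $s=\lceil n^{9/25}\rceil$. Two pairs $z,z'$ are \emph{well joined} if $G$ contains $h$ chains of length $L$ from $z$ to $z'$ which are disjoint outside $z\cup z'$. A \emph{cluster} is a set $\{u_1,\dots,u_s\}$ for which there are pairwise disjoint pairs $(u_1,u_1'),\dots,(u_s,u_s')$, all well joined to one pair $z$. All of these pairs lie in the same vertex class.

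\begin{lemma}\label{lem:cluster}
Let $X_0$ be a subset of a vertex class of $G$ which meets at least $|E(G)|/4$ edges. Then $X_0$ contains a cluster.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:links} to the subgraph formed by these edges. All links below belong to $\mathcal L$, so their initial and final pairs lie in $X_0$. For a link $\lambda$ from $z$ to $z'$, put
\[
\sigma(\lambda)=\frac{\omega(\lambda)}{\sqrt{\pi(z)\pi(z')}}=\sqrt{Q(\lambda)Q(\bar\lambda)}.
\]
Let $M$ be the symmetric matrix, indexed by the support of $\pi$, in which $M(z,z')$ is the sum of $\sigma(\lambda)$ over the links from $z$ to $z'$. Write $T_j=\tr M^{2j}=\sum_{z,z'}M^j(z,z')^2$. The unit vector $\sqrt\pi$ shows that $M$ has an eigenvalue at least $1/2$, so $T_L\ge4^{-L}$. Since $M$ has at most $n^2$ rows, H\"older's inequality gives
\begin{equation}\label{eq:traces}
T_{L-1}\le n^{2/L}T_L^{1-1/L}\le4n^{2/L}T_L .
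\end{equation}

Choose a random cyclic sequence of links $\lambda_1,\dots,\lambda_{2L}$, where $\lambda_i$ goes from $z_{i-1}$ to $z_i$ and $z_{2L}=z_0$, giving each sequence probability $\prod_i\sigma(\lambda_i)/T_L$. This distribution is invariant under rotation.

Suppose that for each value $P$ of $(\lambda_{L+1},\dots,\lambda_{2L})$ we are given a set $\Lambda(P)$ of links from $z_0$ with total $Q$-weight at most $b$. We claim that
\begin{equation}\label{eq:CS}
\Prb(\lambda_1\in\Lambda(P))\le2\sqrt b\,n^{1/L}.
\end{equation}
Let $\sigma(P)$ be the product of the $\sigma$-weights in $P$. For fixed $z_0$ and $z_L$, these products sum to $M^L(z_0,z_L)$. In the sums below, $z_0,z_L$ are determined by $P$, and $z_1$ is the final pair of $\lambda$. By the Cauchy--Schwarz inequality,
\[
T_L\,\Prb(\lambda_1\in\Lambda(P))=\sum_P\sum_{\lambda\in\Lambda(P)}\sigma(P)\sigma(\lambda)M^{L-1}(z_1,z_L)\le\sqrt{S_1S_2},
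\]
where
\begin{align*}
S_1&=\sum_P\sum_{\lambda\in\Lambda(P)}\sigma(P)Q(\lambda)M^L(z_0,z_L)\le bT_L,\\
S_2&=\sum_P\sum_{\lambda\in\Lambda(P)}\sigma(P)Q(\bar\lambda)\frac{M^{L-1}(z_1,z_L)^2}{M^L(z_0,z_L)}
\le\sum_{z_L}\sum_{\lambda\in\mathcal L}Q(\bar\lambda)M^{L-1}(z_1,z_L)^2\le T_{L-1}.
\end{align*}
The last step uses Lemma~\ref{lem:links}(ii) at $z_1$. Now~\eqref{eq:CS} follows from~\eqref{eq:traces}.

Call the sequence \emph{clean} if the $2L$ sets $V(\lambda_i)\setminus z_{i-1}$ are pairwise disjoint. If it is not clean, then after a rotation the set $V(\lambda_1)\setminus z_0$ meets one of $\lambda_{L+1},\dots,\lambda_{2L}$. These links have at most $14L$ vertices, so by Lemma~\ref{lem:links}(iii) we can apply~\eqref{eq:CS} with $b=O(n^{-3/200})$. As $L\ge200$, the sequence fails to be clean with probability $O(n^{-3/400+1/L})=o(1)$.

By Markov's inequality, with probability $1-o(1)$ the pairs $z_0,z_L$ are such that the conditional probability of not being clean is less than $h^{-2}$. Fix such $z_0,z_L$. The first half of the sequence and the reverse of the second half are now independent and identically distributed. Among $h$ independent samples from this distribution, with positive probability every two form a clean sequence. The samples are then $h$ chains which are disjoint outside $z_0\cup z_L$. Hence $z_0$ and $z_L$ are well joined with probability $1-o(1)$. By rotation, so are $z_{L+1}$ and $z_1$.

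Suppose that $X_0$ contains no cluster. For each pair $z$, take a maximal collection of disjoint pairs in $X_0$ which are well joined to $z$, and let $Z(z)$ be their union. Then $|Z(z)|<2s$, and $Z(z)$ meets every pair in $X_0$ which is well joined to $z$. So $z_1$ meets $Z(z_{L+1})$ with probability $1-o(1)$. On the other hand, $z_{L+1}$ is determined by $P$. By Lemma~\ref{lem:links}(iv), the links from $z_0$ whose final pair meets $Z(z_{L+1})$ have total $Q$-weight $O(n^{-12/L})$. Thus~\eqref{eq:CS} bounds the same probability by $O(n^{-5/L})$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take a maximal collection of pairwise disjoint clusters in $G$. It has at most $n/s$ members. By Lemma~\ref{lem:cluster}, the uncovered vertices in each vertex class meet fewer than a quarter of the edges. Hence at least half of the edges join two of our clusters.

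Suppose first that there is a matching of size five between two clusters. In each cluster, consider the pair $z$ and the five pairs $(u_i,u_i')$ belonging to the matched vertices. The two clusters lie in different vertex classes, so these twelve pairs are disjoint. We choose the ten chains between them one at a time. Each time there are $h>|V(H_L)|$ internally disjoint candidates, so we can avoid all other vertices already in use. This gives a copy of $H_L$, as desired.

Now assume that there is no such matching. By K\H onig's theorem, the edges between any two clusters can be partitioned into at most four stars with distinct centers. The stars with fewer than $D$ edges contain at most $4D(n/s)^2=O(n^{32/25})=o(nd)$ edges in total. So the remaining stars contain at least $|E(G)|/4=nd/8$ edges. By averaging, there is a cluster $U$ such that the remaining stars with leaves in $U$ have at least $sd/8$ edges. These stars have distinct centers.

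In each of these stars, choose a maximal set of disjoint pairs of leaves which are not heavy, and color the chosen pairs by the center. The unpaired leaves are pairwise heavy, so there are at most $t+2\le D/2$ of them by Lemma~\ref{lem:spiders}(i). Thus at least $sd/32$ pairs are chosen, counted with multiplicity, and each pair is chosen fewer than $D$ times. Keeping one color for each pair, we obtain a properly edge-colored graph on $U$ with at least $sd/(32D)$ edges. Since $s^{2/3}=O(n^{6/25})=o(d)$, this graph contains a rainbow $K_{3,t}$ by~\eqref{eq:KMSV}. Its colors are distinct vertices of $G$ outside $U$, and they subdivide it into a copy of $K'_{3,t}$ in $G$. This contradiction completes the proof.
\end{proof}

\section{Triangles and joins}\label{sec:cor}

In this section $t=L=1000$, so that $(9t-1)/(7t+1)>1.285$. For triangles we double one vertex class and give all the new matching edges one color, as B.~Janzer did in~\cite{J1}.

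\begin{proof}[Proof of Corollary~\ref{cor:triangles}]
In a $C_6$-free graph, no neighborhood contains a path with four edges. So the neighborhood of a vertex $v$ spans $O(d(v))$ edges, and the number of triangles is at most a constant times the number of edges. The upper bound now follows from Theorem~\ref{thm:main}.

For the lower bound, take the graph $G$ from Lemma~\ref{lem:lift} on $\lfloor n/2\rfloor$ vertices, with vertex classes $X,Y$. For each $x\in X$, add a vertex $x'$ adjacent to $x$ and to all neighbors of $x$. If $xy$ had color $c$, give it color $(c,1)$ and give $x'y$ color $(c,2)$. Give every edge $xx'$ color $0$. This coloring is proper, and there are at least $|E(G)|$ triangles.

Suppose that there is a rainbow member of $\F$. It is bipartite and each of its edges lies on a cycle. A cycle with exactly one edge of color $0$ is odd, so color $0$ is not used. Identifying each $x'$ with $x$ therefore gives a homomorphism to $G$.

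A cycle of length $6$ or $8$ is mapped to a closed walk which visits each vertex of $Y$ at most once and each vertex of $X$ at most twice. If this walk has fewer than $8$ distinct vertices, then its edges form a tree, and the vertices in $Y$ are leaves of that tree. The tree is then a star whose center is visited at least three times, which is impossible. So the rainbow graph is not $C_6$, and the homomorphism is faithful. By Lemma~\ref{lem:lift}(i), the graph is not $K'_{3,t}$. By Lemma~\ref{lem:lift}(ii), it is not $H_L$ either, since the five cross edges would have at most four colors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Let $H$ be obtained from disjoint copies of $K'_{3,t}$ and $H_L$, which we call its \emph{halves}, by adding all edges between them. Then $\chi(H)=4$. The decomposition theorem of Erd\H os and Simonovits (see~\cite{FS,S}) states that if $\chi(H)=r+1\ge3$ and $\mathcal M$ is the family of graphs obtained from $H$ by deleting $r-1$ independent sets, then
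\[
\ex(n,H)\le t_r(n)+O(\ex(n,\mathcal M)+n).
\]
Here $\mathcal M$ contains both halves, so the upper bound follows from Theorem~\ref{thm:main}.

Now place a $C_4$-free graph $G$ inside one class $V_1$ of the $3$-partite Tur\'an graph, and consider a copy of $H$. Each of the other two classes is independent, so it meets at most one half. If neither half lies inside $V_1$, then each half meets exactly one of the other classes. In that case $V_1$ contains a vertex cover of each half, and hence at least two vertices of each. These four vertices span a $C_4$ in $G$, which is impossible. So every copy of $H$ has a half inside $G$.

Both halves contain $C_8$. Taking $G$ to have girth greater than $8$ and superlinearly many edges shows that $\ex(n,H)-t_3(n)$ is superlinear. Taking $G$ from Lemma~\ref{lem:lift}, and giving all other edges distinct new colors, yields $\ex^*(n,H)\ge t_3(n)+\Omega(n^{1.285})$.
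\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon, C.~Shikhelman, Many $T$ copies in $H$-free graphs, J. Comb. Theory, Ser. B 121 (2016) 146--172.

\bibitem{BDHL}
J.~Balogh, M.~Delcourt, E.~Heath, L.~Li, Generalized rainbow Tur\'an numbers of odd cycles (2020). arXiv:2010.14609.

\bibitem{CGS}
W.~Chen, G.~Ge, Y.~Shu, Hadwiger--Debrunner numbers from rainbow Tur\'an numbers and beyond (2026). arXiv:2611.19281.

\bibitem{CJL}
D.~Conlon, O.~Janzer, J.~Lee, More on the extremal number of subdivisions, Combinatorica 41 (2021) 465--494.

\bibitem{CL}
D.~Conlon, J.~Lee, On the extremal number of subdivisions, Int. Math. Res. Not. 2021 (12) (2021) 9122--9145.

\bibitem{FS}
Z.~F\"uredi, M.~Simonovits, The history of degenerate (bipartite) extremal graph problems, in: Erd\H os Centennial, Springer, 2013, pp. 169--264.

\bibitem{GMMP}
D.~Gerbner, T.~M\'esz\'aros, A.~Methuku, C.~Palmer, Generalized rainbow Tur\'an problems (2019). arXiv:1911.06642.

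\bibitem{J1}
B.~Janzer, The generalised rainbow Tur\'an problem for cycles (2020). arXiv:2005.08073.

\bibitem{J2}
O.~Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles (2020). arXiv:2006.01062.

\bibitem{J3}
O.~Janzer, The extremal number of the subdivisions of the complete bipartite graph, SIAM J. Discrete Math. 34 (2020) 241--250.

\bibitem{KMSV}
P.~Keevash, D.~Mubayi, B.~Sudakov, J.~Verstra\"ete, Rainbow Tur\'an problems, Comb. Probab. Comput. 16 (2007) 109--126.

\bibitem{LY}
X.-C.~Liu, X.~Yang, Rainbow Tur\'an numbers of graphs with feedback vertex number one (2026). arXiv:2607.07157.

\bibitem{OAI}
OpenAI, Counterexamples to the compactness and degeneracy conjectures for extremal numbers, preprint (2026).

\bibitem{PT}
S.~E.~Payne, J.~A.~Thas, Finite Generalized Quadrangles, 2nd ed., European Mathematical Society, 2009.

\bibitem{S}
M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, 1968, pp. 279--319.

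\end{thebibliography}
\end{document}
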